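\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\bids}{\mathbf{b}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\Mech}{\mathcal{M}}

\title{A Short Route to Fair and Efficient Allocations\\
Without Obvious Manipulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible goods, without money, among agents who
may misreport their additive valuations. Psomas and Verma proved that any
algorithm for clean, non-wasteful allocations that are envy-free up to one
item (EF1) can be turned into an EF1 mechanism that is not obviously
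manipulable, with no loss in Pareto efficiency. We obtain their theorem from
a simpler reduction: give every item to its highest bidder, and call the
algorithm only if the result is not EF1. The incentive guarantee rests on a
single cut-and-choose argument with no case analysis. The same argument also
covers the original mechanism.
\end{abstract}

\section{Introduction}

Suppose that indivisible items must be divided among agents with private
additive valuations, and that payments are not available. Some allocation is
always both Pareto efficient and envy-free up to one item
(EF1)~\cite{CKMPSW19}. Truthfulness, however, is out of reach: already for two
agents, a deterministic truthful mechanism that hands out every item cannot
guarantee EF1~\cite{ABCM17}.

Troyan and Morrill~\cite{TM20} proposed a weaker requirement. A mechanism is
\emph{not obviously manipulable} (NOM) if lying never improves an agent's
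worst-case or best-case utility, where the cases range over the reports of the
other agents. The main theorem of Psomas and Verma~\cite{PV22} says that this
requirement can be added to EF1 and Pareto efficiency at no cost, through a
black-box reduction. The purpose of this paper is to give a short proof of
that theorem.

\subsection{Our Contribution}

The reduction of~\cite{PV22} distinguishes four cases, according to how the
sets of items that the agents desire overlap. Its worst-case analysis has two
parts. The first determines exactly which allocations an agent can face after
a given report, using a construction with three cases. The second compares the
worst such allocation under a true and a false report, using an exchange of
bundles and a further case analysis.

Our reduction (Mechanism~\ref{mech:main}) tries one allocation, in which each
item goes to its highest bidder, and falls back on the black box if that
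allocation is not EF1. This candidate maximizes reported welfare, so it is
efficient. It also lets the other agents take any items they wish from a given
agent, simply by outbidding her. We therefore need neither the overlap cases
nor a description of all possible outcomes.

What remains is to exhibit one bad outcome for each lie
(Lemma~\ref{lem:cut}). Start from the agent's worst truthful outcome, and set
aside at most one item from every other bundle so that none of the $n$
remaining piles is better than her own. Let her \emph{reported} valuation
choose a pile, and let each other agent outbid her on one pile and at most one
set-aside item. The result passes the EF1 test, and the lie has gained
nothing.

This proves the full theorem (Theorem~\ref{thm:main}), including the
preservation of approximate and fractional Pareto efficiency. The assumption
that the black box returns clean allocations is not needed. Since the
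statement in~\cite{PV22} names a particular mechanism,
Appendix~\ref{app:original} checks that our proof applies to that mechanism
as well.

\subsection{Related work}

The closest work is~\cite{PV22}, which contains the only earlier proof of the
theorem that we know. Several ingredients below come from that proof: testing
an efficient candidate before calling the black box, letting the other agents
bid on disjoint sets, and using zero reports for the best case. Our
cut-and-choose step is a symmetric form of their exchange, in which an agent
trades her bundle for another bundle less one item. They also remark,
separately from their reduction, that the highest-bidder rule on unnormalized
reports is NOM. What is new here is the use of that rule as the candidate, and
the direct argument that this makes possible.

In cake cutting, Ortega and Segal-Halevi~\cite{OS22} show that NOM is
compatible with proportionality. Babaioff and Feige~\cite{BF22} study
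self-maximizing shares, for which honesty maximizes the true value of the
worst acceptable bundle; Lemma~\ref{lem:cut} is in the same spirit.

Apart from incentives, checking whether a welfare-optimal allocation is
already EF1 is a familiar step in work on the price of
fairness~\cite{SCD21,LLLTT24}. For algorithms that combine EF1 with Pareto
efficiency, and can therefore serve as the black box,
see~\cite{BKV18,GM21,Mah24}.

\section{Preliminaries}

We use the model of~\cite{PV22}, with agents $N=\{1,\dots,n\}$ and a set $M$
of $m$ items.

\paragraph{Allocations and preferences}
An \emph{allocation} $A=(A_1,\dots,A_n)$ consists of pairwise disjoint subsets
of $M$. It may be partial, that is, it may leave items unallocated. A
\emph{fractional allocation} $X$ consists of numbers $X_{i,g}\ge0$ with
$\sum_i X_{i,g}\le1$ for each item $g$; allocations are the case
$X_{i,g}\in\{0,1\}$. A \emph{valuation} of agent $i$ is any vector
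$\vals_i\in\mathbb{R}_{\ge0}^M$, and we write
$\vals_i(S)=\sum_{g\in S}v_{i,g}$ and $\vals_i(X_i)=\sum_g X_{i,g}v_{i,g}$. As
in the main theorem of~\cite{PV22}, valuations are not normalized and may be
zero.

\paragraph{Mechanisms and incentives}
A deterministic \emph{mechanism} (or algorithm) $\Mech$ maps each profile
$\bids=(\bids_1,\dots,\bids_n)$ of reported valuations, or \emph{bids}, to an
allocation $\Mech(\bids)$, in which agent $i$ receives $\Mech_i(\bids)$.

\begin{definition}[\cite{TM20}]
A mechanism $\Mech$ is \emph{not obviously manipulable} (NOM) if, for all
agents $i$, true valuations $\vals_i$ and reports $\bids_i$,
\begin{align}
\min_{\bids_{-i}}\vals_i\bigl(\Mech_i(\vals_i,\bids_{-i})\bigr)
&\ge\min_{\bids_{-i}}\vals_i\bigl(\Mech_i(\bids_i,\bids_{-i})\bigr),
\label{eq:worst}\\
\max_{\bids_{-i}}\vals_i\bigl(\Mech_i(\vals_i,\bids_{-i})\bigr)
&\ge\max_{\bids_{-i}}\vals_i\bigl(\Mech_i(\bids_i,\bids_{-i})\bigr).
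\label{eq:best}
\end{align}
\end{definition}
The extrema are attained, because there are finitely many bundles.

\paragraph{Notions of efficiency}
Fix a profile $\vals$. An allocation $A$ is \emph{non-wasteful} if every
unallocated item is worth zero to all agents, and \emph{clean} if $v_{i,g}>0$
whenever $g\in A_i$. For $\alpha\in(0,1]$, it is \emph{$\alpha$-fractionally
Pareto efficient} ($\alpha$-fPO) if no fractional allocation $X$ satisfies
$\alpha\,\vals_i(X_i)\ge\vals_i(A_i)$ for all $i$, with strict inequality for
some $i$. It is \emph{$\alpha$-Pareto efficient} ($\alpha$-PO) if no integral
$X$ does so. We omit $\alpha$ when it equals $1$.

\paragraph{Notions of fairness}
An allocation $A$ is \emph{EF1} if for all $i\ne j$ there is a set
$G\subseteq A_j$ with $|G|\le1$ and $\vals_i(A_j\setminus G)\le\vals_i(A_i)$.
We say that a mechanism has one of these fairness or efficiency properties if
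its output always has that property with respect to the reported profile.

\section{Fair and Efficient Mechanisms}

We now state and prove the main theorem of~\cite{PV22}, with cleanliness made
optional.

\begin{theorem}\label{thm:main}
Let valuations be additive, and let $\Mech^*$ be a deterministic algorithm
that is non-wasteful and EF1. With black-box access to $\Mech^*$,
Mechanism~\ref{mech:main} is deterministic, non-wasteful, EF1 and NOM. If
$\Mech^*$ is $\alpha$-PO, $\alpha$-fPO or clean, then
Mechanism~\ref{mech:main} has the same property.
\end{theorem}

Pareto efficient allocations are non-wasteful, so any deterministic algorithm
for EF1 and PO (or fPO) can be plugged in. For instance,
Mahara~\cite[Theorem~1.1]{Mah24} computes an EF1 and fPO allocation in
polynomial time for any fixed number of additive agents.\footnote{The
application in~\cite{PV22} plugs in the pseudo-polynomial algorithm of Garg
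and Murhekar~\cite{GM21}, and follows from Theorem~\ref{thm:main} in the same
way. Mahara~\cite{Mah24} questions the analysis of that algorithm.
Theorem~\ref{thm:main} relies on neither paper.}

\begin{corollary}[via~\cite{Mah24}]
For any fixed number of additive agents, some polynomial-time mechanism is
EF1, fPO and NOM.
\end{corollary}

\subsection{The Reduction}

Given bids $\bids$, the \emph{highest-bidder allocation} $U(\bids)$ assigns
each item that has a positive bid to an agent who bids most on it, with ties
broken by index. Items with no positive bid stay unallocated.

\begin{mechanism}[Black-box reduction]\label{mech:main}
On input $\bids$, return $U(\bids)$ if it is EF1 with respect to $\bids$.
Otherwise, return $\Mech^*(\bids)$.
\end{mechanism}

The mechanism runs in polynomial time, apart from at most one call to
$\Mech^*$.

\paragraph{Establishing the main result}
We use two lemmas. The first is the standard fact that maximizing welfare is
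efficient.

\begin{lemma}\label{lem:eff}
With respect to $\bids$, the allocation $U(\bids)$ is clean, non-wasteful and
$\alpha$-fPO (hence $\alpha$-PO) for every $\alpha\in(0,1]$.
\end{lemma}

\begin{proof}
The first two properties hold by definition. Every fractional allocation $X$
satisfies
\[
\sum_i\alpha\,\bids_i(X_i)\le\sum_g\max_i b_{i,g}
=\sum_i\bids_i\bigl(U_i(\bids)\bigr),
\]
which gives the third.
\end{proof}

The second lemma answers any report of agent $i$ with an outcome that passes
the EF1 test and is no better for her than a given truthful outcome.

\begin{lemma}\label{lem:cut}
Let $A$ be non-wasteful and EF1 for a profile in which agent $i$ has valuation
$\vals_i$. Every report $\bids_i$ extends to a profile $\bids$ such that
$U(\bids)$ is EF1 with respect to $\bids$ and
$\vals_i(U_i(\bids))\le\vals_i(A_i)$.
\end{lemma}

\begin{proof}
\emph{Cut.} For each $j\ne i$, EF1 provides a set $G_j\subseteq A_j$ with
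$|G_j|\le1$ and $\vals_i(A_j\setminus G_j)\le\vals_i(A_i)$. The items outside
the sets $G_j$ form $n$ disjoint, possibly empty, piles: the $n-1$ sets
$A_j\setminus G_j$, and $A_i$ together with the unallocated items. Since $A$
is non-wasteful, every pile has $\vals_i$-value at most $\vals_i(A_i)$.

\emph{Choose.} Label the piles $C_1,\dots,C_n$ in any way that makes $C_i$ a
pile of largest $\bids_i$-value.

\emph{Outbid.} Fix $H>\max_g b_{i,g}$. Let each agent $j\ne i$ bid $H$ on
every item of $C_j\cup G_j$, and zero elsewhere. These sets partition
$M\setminus C_i$, so
\[
U_j(\bids)=C_j\cup G_j\quad(j\ne i),\qquad
U_i(\bids)=\{g\in C_i: b_{i,g}>0\}.
\]
In particular, $\vals_i(U_i(\bids))\le\vals_i(C_i)\le\vals_i(A_i)$. Each agent
$j\ne i$ receives every item on which she bids a positive amount, so she
envies nobody. For agent $i$ and every $j\ne i$,
\[
\bids_i\bigl(U_j(\bids)\setminus G_j\bigr)=\bids_i(C_j)\le\bids_i(C_i)
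=\bids_i\bigl(U_i(\bids)\bigr).
\]
Hence $U(\bids)$ is EF1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is either $\Mech^*(\bids)$, or $U(\bids)$ after it has passed the
EF1 test. By Lemma~\ref{lem:eff}, all claims other than NOM follow. For NOM,
fix an agent $i$, her valuation $\vals_i$ and a report $\bids_i$.

\emph{Worst case.} Let $A$ be an output that is worst for $i$ when she reports
$\vals_i$. It is non-wasteful and EF1, so Lemma~\ref{lem:cut} extends
$\bids_i$ to a profile $\bids$ on which the mechanism returns $U(\bids)$, and
her true utility there is at most $\vals_i(A_i)$. This
proves~\eqref{eq:worst}.

\emph{Best case.} If $i$ reports $\vals_i$ and everyone else reports zero, the
highest-bidder allocation gives her every item she values. Nobody is envious,
so the mechanism returns this allocation. Her utility is $\vals_i(M)$, the
largest possible, which proves~\eqref{eq:best}.
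\end{proof}

\appendix
\section{The Mechanism of Psomas and Verma}\label{app:original}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that the same
two lemmas prove the theorem for the mechanism named in~\cite{PV22}.

We first restate that mechanism. Let $D_k=\{g:b_{k,g}>0\}$, and call a pair of
distinct agents $\{k,l\}$ a \emph{conflict} if $D_k\cap D_l\ne\emptyset$. When
agent $k$ belongs to every conflict, let $Y^k$ be the allocation that gives
$D_l$ to each $l\ne k$ and $D_k\setminus\bigcup_{l\ne k}D_l$ to $k$. The
mechanism selects a candidate as follows.
\begin{description}
\item[Case I.] There is no conflict. The candidate is the envy-free allocation
$(D_1,\dots,D_n)$, which equals $Y^k$ for every $k$.
\item[Case II.] There are at least two conflicts, and some agent $k$ belongs
to all of them. The candidate is $Y^k$.
\item[Case III.] The only conflict is $\{k,l\}$, with $k<l$. The candidate is
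$Y^k$ if $\bids_k(D_k\cap D_l)<\bids_l(D_k\cap D_l)$, and $Y^l$ otherwise.
\item[Case IV.] In all other situations there is no candidate.
\end{description}
It returns the candidate if there is one and it is EF1, and $\Mech^*(\bids)$
otherwise.\footnote{In~\cite{PV22}, the candidates of Cases II and III also
allocate the items with no positive bid, and a final cleaning step removes
them. Such items do not affect the EF1 test, and cleaning does not change the
output of a clean $\Mech^*$. The two descriptions therefore agree.}

\begin{proposition}
If $\Mech^*$ is deterministic, clean, non-wasteful and EF1, then all
conclusions of Theorem~\ref{thm:main} hold for this mechanism.
\end{proposition}

\begin{proof}
For small $\varepsilon>0$ we have $Y^k=U(\varepsilon\bids_k,\bids_{-k})$. The
properties in Lemma~\ref{lem:eff} are unaffected by multiplying one agent's
bids by a positive number, so every candidate has them. This gives all
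conclusions other than NOM.

Besides the fact that all outputs are non-wasteful and EF1, our proof of NOM
used only that the mechanism returns $U(\bids)$ on certain profiles where
$U(\bids)$ is EF1. In those profiles the sets $D_j$, $j\ne i$, are pairwise
disjoint, and every positive bid of another agent exceeds all bids of $i$.
Thus $i$ belongs to every conflict, and $U(\bids)=Y^i$. The candidate is also
$Y^i$: this is immediate in Cases I and II, and it holds in Case III because
$i$ bids strictly less than her rival on the shared items. The mechanism
therefore returns $U(\bids)$ on these profiles, and the proof applies
unchanged.
\end{proof}

\end{document}
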